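\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Steady compressible flow of arbitrary size\\
around a rotating obstacle in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the isentropic Navier--Stokes system outside a plane obstacle that rotates uniformly. For every smooth obstacle, every nonzero angular velocity and every adiabatic exponent $\gamma>1$, we construct a steady weak solution that is at rest, with prescribed density, at infinity. No smallness or symmetry is assumed. Every such solution with finite Dirichlet integral satisfies the energy equality and is asymptotic to a point vortex determined by the torque.
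\end{abstract}

\section{Introduction}

Let a viscous gas fill an exterior domain $\Omega\subset\R^2$ with smooth boundary, and let the obstacle $K=\R^2\setminus\Omega$ rotate about the origin with constant angular velocity $a\neq0$. A flow that is steady when seen from the obstacle obeys
\begin{equation}\label{ns}
\dv(\rho v)=0,\qquad
\dv(\rho u\otimes v)+a\rho u^\perp+\nabla p(\rho)=\dv S(u)\qquad\text{in }\Omega,
\end{equation}
\begin{equation}\label{bc}
u|_{\partial\Omega}=ax^\perp,\qquad (\rho,u)\to(\rho_\infty,0)\quad\text{as }|x|\to\infty .
\end{equation}
Here $\rho$ is the density, $\rho_\infty>0$ is given, and $x^\perp=(-x_2,x_1)$. The field $u$ is the velocity, and $v=u-ax^\perp$ is the velocity relative to the obstacle. The pressure and the viscous stress are
\[
p(\rho)=\kappa\rho^\gamma,\qquad S(u)=\mu\big(\nabla u+(\nabla u)^T\big)+\lambda(\dv u)\mathbb I,
\]
with $\kappa>0$, $\gamma>1$, $\mu>0$ and $\lambda+\mu\geq0$. We ask whether this problem has a solution, and what solutions look like at large distance.

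The first difficulty is that in the plane a finite Dirichlet integral does not control the velocity at infinity. This is the origin of the Stokes paradox; see \cite{Ga}. For incompressible fluids, Hishida \cite{Hi} showed that the oscillation caused by rotation removes the paradox from the linear problem, and that the leading term is $x^\perp/|x|^2$ times a multiple of the torque. The nonlinear incompressible problem was solved for slow rotation by Higaki, Maekawa and Nakahara \cite{HMN}; see also Hishida and Kyed \cite{HK}. A rapidly rotating disk is treated in \cite{GHM}. For a gas, steady plane exterior flows were constructed by Galdi, Novotn\'y and Padula \cite{GNP} and by Dutto and Novotn\'y \cite{DN}. These two works require small data and a nonzero velocity at infinity.

The second difficulty is the energy supplied by the moving wall. The theory of large steady compressible flows due to Lions \cite{Li} (see also \cite{NS}) was developed mainly for walls at rest. When the wall moves, the Leray--Hopf argument leaves a term $\int\rho u\otimes u:\nabla W$, where $W$ extends the boundary data. This term cannot be absorbed without information on the density. The existence theorems for large boundary data of Feireisl and Novotn\'y \cite{FN} and of Ciuperca, Feireisl, Jai and Petrov \cite{CFJP} concern bounded domains and hard-sphere pressure laws, which bound the density a priori. For a gas around a rotating body we know of results on the three-dimensional initial value problem \cite{KNN,CZ} and on a linearized model \cite{FP}. We are not aware of an existence theorem for \eqref{ns}--\eqref{bc} with a noncircular obstacle, even for small $a$.

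We prove that \eqref{ns}--\eqref{bc} has a weak solution for all values of the parameters, that is, at all Reynolds and Mach numbers (Theorem \ref{existence}). We also prove that every solution with finite Dirichlet integral differs from a point vortex by a square integrable field (Theorem \ref{decay}).

The a priori estimate rests on two observations. Let $D$ be the Dirichlet integral and $M$ the torque. The energy balance gives $D\lesssim|M|$. First, the momentum flux $\rho u\otimes u+p\mathbb I$ is positive semidefinite. Up to viscous terms, it follows that $|M|\lesssim RP(R)$ for every large $R$, where $P(R)$ is the mean radial momentum flux through the circle of radius $R$. Second, the rotation makes the radial motion oscillatory. Testing the momentum equation with an angular primitive of the radial velocity shows that $P(R)\lesssim1$ already at $R\sim\sqrt{D\log D}$. Hence $D\lesssim\sqrt{D\log D}$ for large $D$, which bounds $D$. The density enters this argument only through its circular means, so that no restriction on $\gamma$ arises.

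Several ingredients are borrowed. Circular means in plane exterior problems go back to Gilbarg and Weinberger \cite{GW}. The gain of decay from oscillation appears in \cite{Hi}, and the separation of a rotating flow into mean and oscillatory parts in \cite{GK}; both use linear solution formulas, which we replace by test functions. Radial multipliers for the compressible momentum flux are used in \cite{FGS,PS}. The artificial diffusion, the artificial pressure and the compactness argument with the effective viscous flux are those of \cite{Li,FNP}.

Section \ref{results} contains the precise statements. Section \ref{means} develops the estimates for circular means on which both theorems depend. Theorems \ref{decay} and \ref{existence} are proved in Sections \ref{proof1} and \ref{proof2}.

\section{Results}\label{results}

Let $B_R=\{|x|<R\}$, $A_R=\{R<|x|<2R\}$, $\Omega_L=\Omega\cap B_L$ and $\Omega_\infty=\Omega$. Our conventions are $(u\otimes v)_{ik}=u_iv_k$, $(\nabla u)_{ik}=\partial_ku_i$ and $(\dv T)_i=\sum_k\partial_kT_{ik}$. The subscripts $r,\theta$ denote components in the polar frame $e_r,e_\theta$. The circular mean of $f$ is
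\[
\av f(r)=\frac1{2\pi}\int_0^{2\pi}f(r,\theta)\,d\theta .
\]
Rescaling length, density and velocity changes only the values of $a,\mu,\lambda$ and the size of $K$. We therefore assume throughout that
\[
K\subset B_1,\qquad \rho_\infty=1,\qquad p(\rho)=\rho^\gamma .
\]
We write $A\lesssim B$ if $A\leq CB$. Unless otherwise stated, $C$ depends only on $\Omega,a,\mu,\lambda,\gamma$ and on fixed exponents.

Let $O(t)$ be the rotation through the angle $t$. In the laboratory frame, consider the flow with density $\rho(x)$ and velocity $O(at)u(x)$ at the point $O(at)x$ and time $t$. The time derivative acts on the density as $-a\partial_\theta$ and on vector fields as $-a\mathcal R$, where
\[
\mathcal R\varphi=x^\perp\cdot\nabla\varphi-\varphi^\perp
=(\partial_\theta\varphi_r)e_r+(\partial_\theta\varphi_\theta)e_\theta .
\]
Thus \eqref{ns} says that this time-periodic flow solves the usual compressible Navier--Stokes system. Set
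\[
T=\rho u\otimes u+p(\rho)\mathbb I,\qquad \Sigma=T-S(u).
\]

Let $4\leq L\leq\infty$. A \emph{weak solution in $\Omega_L$} is a pair $0\leq\rho\in L^{2\gamma}_{loc}(\overline{\Omega_L})$, $u\in H^1_{loc}(\overline{\Omega_L})$ such that $u=ax^\perp$ on $\partial\Omega$, $u=0$ on $\partial B_L$ if $L<\infty$, and
\begin{align}
\int_{\Omega_L}\rho v\cdot\nabla f\,dx&=0
&&\text{for }f\in C_0^\infty(\R^2),\label{mass}\\
a\int_{\Omega_L}\rho u\cdot\mathcal R\varphi\,dx&=\int_{\Omega_L}\Sigma:\nabla\varphi\,dx
&&\text{for }\varphi\in C_0^\infty(\Omega_L).\label{mom}
\end{align}
Since $\rho u$, $\rho v$ and $\Sigma$ belong to $L^2_{loc}(\overline{\Omega_L})$, we may take any $f\in H^1$ and $\varphi\in H^1_0$ with bounded support. We shall see in Lemma \ref{balance} that
\begin{equation}\label{torque}
M=2\pi r^2\av{\Sigma_{r\theta}}
\end{equation}
does not depend on $r\in(1,L)$. It is the torque exerted by the obstacle on the gas. For a smooth solution it equals $\int_{\partial\Omega}x^\perp\cdot(S(u)-p\mathbb I)n\,d\sigma$, where $n$ is the outer normal of $\Omega$.

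We impose the condition at infinity only in the mean:
\begin{equation}\label{infty}
\lim_{R\to\infty}\frac1{R^2}\int_{A_R}\big(\rho|u|^2+|p(\rho)-1|\big)\,dx=0 .
\end{equation}
The first theorem shows that much more is then true. It involves the potential energy
\[
E(\rho)=\frac{\rho^\gamma-1-\gamma(\rho-1)}{\gamma-1},
\]
which is comparable to $(\rho-1)^2$ for bounded $\rho$ and to $\rho^\gamma$ for large $\rho$.

\begin{theorem}\label{decay}
Let $a\neq0$ and $\gamma>1$. Let $(\rho,u)$ be a weak solution in $\Omega$ that satisfies $\nabla u\in L^2(\Omega)$ and \eqref{infty}. Then the following hold.
\begin{enumerate}
\item \emph{(density)} $E(\rho)\in L^1(\Omega)$.
\item \emph{(velocity)} With $U=\dfrac{M}{4\pi\mu}\dfrac{x^\perp}{|x|^2}$ we have
\begin{equation}\label{profile}
\int_{|x|>1}(1+\rho)\,|u-U|^2\,dx<\infty .
\end{equation}
\item \emph{(energy equality)} $\displaystyle\int_\Omega S(u):\nabla u\,dx=aM>0$.
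\end{enumerate}
\end{theorem}

Since $M\neq0$, the field $U$ is not square integrable at infinity, so it is indeed the leading term. In particular $u\in L^q(\Omega)$ for $2<q<\infty$, but $u\notin L^2(\Omega)$. The formula for $U$ in terms of the torque is the same as for an incompressible fluid \cite{Hi,HMN}.

Our main result states that such solutions always exist.

\begin{theorem}\label{existence}
Let $\Omega\subset\R^2$ be an exterior domain with smooth boundary. Let $a\neq0$, $\gamma>1$, $\mu>0$ and $\lambda+\mu\geq0$. Then there is a weak solution in $\Omega$ that satisfies $\nabla u\in L^2(\Omega)$ and \eqref{infty}. It has all the properties listed in Theorem \ref{decay}.
\end{theorem}

The obstacle need not be connected and need not contain the origin. We do not assert uniqueness, regularity or pointwise decay, and the isothermal case $\gamma=1$ is not covered.

The density cannot be expected to be positive. If $K$ is the disk of radius $\ell$ centered at the origin, then
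\[
u=\frac{a\ell^2x^\perp}{|x|^2},\qquad
\rho^{\gamma-1}=\Big(1-\frac{(\gamma-1)a^2\ell^4}{2\gamma|x|^2}\Big)_+
\]
is a solution with $M=4\pi\mu a\ell^2$. A ring of vacuum surrounds the disk when $a^2\ell^2>2\gamma/(\gamma-1)$.

\section{Circular means and oscillation}\label{means}

In this section $(\rho,u)$ is a weak solution in $\Omega_L$, $4\leq L\leq\infty$, with $\nabla u\in L^2(\Omega_L)$. We extend it by $(0,ax^\perp)$ to $K$ and by $(0,0)$ outside $B_L$. We write $p=p(\rho)$, $S=S(u)$ and
\[
D=\int_{\R^2}|\nabla u|^2dx\geq2a^2|K|.
\]
The extension satisfies $\dv(\rho v)=0$ in $\R^2$, with $\rho\in L^2_{loc}$ and $v\in H^1_{loc}$. By the theorem of DiPerna and Lions \cite{DL} (see also \cite[Chapter 3]{NS}), such a solution is renormalized:
\begin{equation}\label{renorm}
\dv(b(\rho)v)+\big(\rho b'(\rho)-b(\rho)\big)\dv u=0\qquad\text{in }\mathcal D'(\R^2)
\end{equation}
whenever $b\in C^1$ and $b'$ has compact support. Since $\rho\in L^{2\gamma}_{loc}$, dominated convergence extends \eqref{renorm} to $b=\rho\log\rho$, to $b=\rho^\gamma$, and to
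\[
\beta=\beta(\rho)=\frac{\rho}{1+\rho},\qquad\text{for which}\quad \dv(\beta v)=\beta^2\dv u .
\]

We use the following functions of $r$, in which $m$ is the mean of the Cartesian components of $u$:
\begin{gather*}
m=\av u,\qquad g=\av{|\nabla u|^2}^{1/2},\qquad G=g+\frac{|m|}r,\qquad d(r)=\int_{A_r}|\nabla u|^2dx,\\
V=\av{u_\theta},\qquad P=\av{\Sigma_{rr}} .
\end{gather*}
For a scalar function let $f^\sharp=f-\av f$. For vector and tensor fields, $\sharp$ is applied to each polar component. Put $w=u_\theta-V$. The oscillation of the flow on a circle is measured by
\[
X=\av{\rho u_r^2},\qquad Y=\av{p\,\beta^\sharp},\qquad Z=\av{\rho w^2},\qquad F=X+Y+Z .
\]
With $\rho_*=\av p^{1/\gamma}$ we have
\begin{equation}\label{Y}
Y=\big\langle(p(\rho)-p(\rho_*))(\beta(\rho)-\beta(\rho_*))\big\rangle,
\qquad\text{so that}\quad 0\leq Y\leq\av p .
\end{equation}

\begin{lemma}\label{circle}
For $1\leq r<s$ we have
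\begin{equation}\label{g-int}
|m(s)-m(r)|\leq\int_r^sg\,dt\leq\Big(\log\frac sr\int_{r<|x|<s}|\nabla u|^2dx\Big)^{1/2},
\qquad \int_r^\infty g\,\frac{dt}t\leq\frac{\sqrt D}r .
\end{equation}
For almost every $r\geq2$ and every $q<\infty$,
\begin{equation}\label{trace}
\sup_\theta|u|\lesssim rG,\qquad \av{|u-m|^q}^{1/q}\lesssim d(r)^{1/2},\qquad
\av{|u|^q}^{1/q}\lesssim(D\log r)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Schwarz's inequality gives \eqref{g-int}. The first estimate in \eqref{trace} follows from $|u-m|\leq\int_0^{2\pi}|\partial_\theta u|\,d\theta$. The second is the trace inequality on $A_1$, rescaled. Since $u=ax^\perp$ on $K$ and $a^2\lesssim D$, Poincar\'e's inequality gives $|m(2)|\lesssim\sqrt D$. The third estimate now follows from the second and from \eqref{g-int}.
\end{proof}

For a symmetric tensor $\Sigma$ we have
\begin{equation}\label{polar}
\Sigma:\nabla\varphi=\Sigma_{rr}\partial_r\varphi_r
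+\Sigma_{r\theta}\Big(\partial_r\varphi_\theta+\frac{\partial_\theta\varphi_r-\varphi_\theta}r\Big)
+\Sigma_{\theta\theta}\frac{\partial_\theta\varphi_\theta+\varphi_r}r .
\end{equation}
Fix $W=a\zeta(r)x^\perp$, where $\zeta$ is smooth, $\zeta=1$ for $r\leq2$ and $\zeta=0$ for $r\geq3$.

\begin{lemma}\label{balance}
On $(1,L)$ the function $P$ is absolutely continuous, up to the finite end points. The quantity \eqref{torque} is constant, and
\begin{gather}
\av{\rho u_r}=0,\qquad (rP)'=\av{\Sigma_{\theta\theta}},\qquad rP'=\av{\rho u_\theta^2}-X+O(g),\label{radial}\\
\mu r\Big(\frac Vr\Big)'=\av{\rho u_rw}-\frac M{2\pi r^2}.\label{swirl}
\end{gather}
If $\chi(r)$ is Lipschitz with compact support and $\chi=1$ for $r\leq3$, then
\begin{equation}\label{energy}
\int\chi S:\nabla u\,dx=aM+\int\Big[\Big(\frac{\rho|u|^2}2+\frac{\gamma p}{\gamma-1}\Big)u-Su\Big]\cdot\nabla\chi\,dx .
\end{equation}
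Finally, $\int_{\Omega_L}S:\nabla u\,dx\geq\mu D$.
\end{lemma}

\begin{proof}
Take $f=f(r)$ in \eqref{mass}, with $f$ constant for $r\leq1$. This gives $\av{\rho u_r}=0$. Take $\varphi=f(r)e_r$ and $\varphi=f(r)e_\theta$ in \eqref{mom}. Since $\mathcal R\varphi=0$, formula \eqref{polar} yields the rest of \eqref{radial} and the constancy of $M$. Equation \eqref{swirl} follows from $\av{S_{r\theta}}=\mu r(V/r)'$ and $\av{\rho u_ru_\theta}=\av{\rho u_rw}$.

Write \eqref{mom} as
\[
\int\big(\rho u\cdot(v\cdot\nabla\varphi)-a\rho u^\perp\cdot\varphi+p\dv\varphi-S:\nabla\varphi\big)\,dx=0
\]
and take $\varphi=\chi u-W$. The contribution of $-W$ is $-\int\Sigma:\nabla W\,dx=aM$. By density we may use $f=\chi|u|^2/2$ in \eqref{mass}, so the convective term of $\chi u$ equals $\frac12\int\rho|u|^2u\cdot\nabla\chi\,dx$. By \eqref{renorm} with $b=\rho^\gamma$, we have $(\gamma-1)\int\chi p\dv u\,dx=\int pu\cdot\nabla\chi\,dx$. This proves \eqref{energy}.

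Since $S=0$ outside $\Omega_L$, Plancherel's theorem gives
\[
\int_{\Omega_L}S:\nabla u\,dx=\mu D+(\lambda+\mu)\int_{\R^2}(\dv u)^2dx. \qedhere
\]
\end{proof}

The next lemma says that, away from vacuum, $F$ controls the oscillation of all the quantities we need. Set
\[
H=\av{|T^\sharp|}+\av{|(\rho u)^\sharp|}+\av{|\beta^\sharp|^2}^{1/2}.
\]

\begin{lemma}\label{pointwise}
Suppose $D\leq D_0$. At almost every $r\geq2$ where $\frac14\leq P\leq P_0$ and $1+|m|\leq\omega$, we have
\begin{gather}
\av\rho+\av p+X\lesssim1+g,\qquad\av{\rho|u|^2}\lesssim\omega^2(1+g),\label{crude}\\
H\lesssim\omega^2(F^{1/2}+g),\label{H}\\
\av{E(\rho)}\lesssim F+g^2+|P-1|^2.\label{E}
\end{gather}
Moreover, there is $\delta_1>0$ such that
\begin{equation}\label{m}
|m|^2\lesssim X+d(r)\qquad\text{if }F+g^2\leq\delta_1.
\end{equation}
Here $\delta_1$ and the constants also depend on $D_0$ and $P_0$. The bounds \eqref{crude} do not require $P\geq\frac14$.
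\end{lemma}

\begin{proof}
We have $\av p+X=P+\av{S_{rr}}$. By \eqref{trace}, $\av{|u|^q}^{1/q}\lesssim\omega$ for each $q<\infty$. H\"older's inequality now gives \eqref{crude}.

Choose $\delta\in(0,1)$ so small that $\av p\geq\frac18$ whenever $g<\delta$ and $X<\delta$. If $g\geq\delta$ or $X\geq\delta$, then $1+g\lesssim g+X^{1/2}$ and $1+g\lesssim g^2+X$. In this case \eqref{H} and \eqref{E} follow from \eqref{crude}.

Suppose now that $g<\delta$ and $X<\delta$. Then $\rho_*$ lies in a fixed compact subset of $(0,\infty)$. Let $e(\rho)=(\rho-\rho_*)^2$ for $\rho\leq2\rho_*$, and $e(\rho)=\rho^\gamma$ otherwise. By \eqref{Y}, $\av{e(\rho)}\lesssim Y\lesssim1$. Hence
\begin{equation}\label{dens}
\av{|p-p(\rho_*)|}+\av{|\rho-\rho_*|}+\av{|\beta-\beta(\rho_*)|^2}^{1/2}\lesssim Y^{1/2}.
\end{equation}
We also have $\av{\rho|u_r||u|}\lesssim\omega X^{1/2}$, $|V|\lesssim\omega$, and
\begin{align*}
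\rho u_\theta^2-\rho_*V^2&=\rho w(u_\theta+V)+(\rho-\rho_*)V^2,\\
\rho u-\rho_*Ve_\theta&=\rho u_re_r+\rho we_\theta+(\rho-\rho_*)Ve_\theta .
\end{align*}
Schwarz's inequality and \eqref{dens} then give \eqref{H}. Estimate \eqref{E} follows from
\[
E(\rho)\lesssim e(\rho)+|\rho_*-1|^2,\qquad |\rho_*-1|\lesssim|P-1|+X+g .
\]
Finally, \eqref{dens} and \eqref{trace} give
\[
\Big(\frac{\rho_*}2-CY^{1/2}\Big)|m|^2\leq\av{\rho(m\cdot e_r)^2}\leq2X+2\av{\rho|u-m|^2}\lesssim X+d(r),
\]
which proves \eqref{m}.
\end{proof}

The rotation enters through the following operator. Let $Jf$ be the primitive of $f^\sharp$ in $\theta$ with zero circular mean. It commutes with $\partial_r$, and
\[
\partial_\theta Jf=J\partial_\theta f=f^\sharp,\qquad|Jf|\leq4\pi\av{|f|}.
\]

\begin{proposition}\label{key}
Suppose $D\leq D_0$. Let $R\geq4$, and let $I\subset[R/2,4R]\cap(1,L]$ be an interval on which $\frac14\leq P\leq P_0$ and $1+|m|\leq\omega$. Let $\chi:I\to[0,1]$ be a Lipschitz function that vanishes at each end point of $I$ other than $L$ and satisfies $|\chi'|\leq\Lambda/R$, where $\Lambda\geq1$. Then
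\begin{equation}\label{osc}
\int_I\chi^2F\,r\,dr\leq C\Lambda^2\omega^6\int_IG^2\,r\,dr ,
\end{equation}
where $C$ depends only on the data, $D_0$ and $P_0$.
\end{proposition}

\begin{proof}
Put
\[
\mathcal E=\Lambda\omega\int_I\chi G(H+g)\,r\,dr .
\]
Suppose that $\Phi$ is a vector or tensor field supported in $\{|x|\in I\}$, that its polar components have zero circular mean, and that $|\Phi|\lesssim\chi\Lambda\omega G$. When $\Phi$ is integrated against $T$ or $\rho u$, these can be replaced by $T^\sharp$ or $(\rho u)^\sharp$. Therefore $\int\Sigma:\Phi\,dx$, or $\int\rho u\cdot\Phi\,dx$ in the vector case, is $O(\mathcal E)$. We call such a field $\Phi$ admissible. All the test functions below are bounded by a multiple of $\av{|u|}$, so they have zero trace at $r=L$.

\emph{Radial velocity.} Take $\varphi=\chi^2(Ju_r)e_r$ in \eqref{mom}. By \eqref{trace}, $\nabla\varphi$ is admissible. Since $\mathcal R\varphi=\chi^2u_r^\sharp e_r$ and $\av{\rho u_r}=0$, we obtain
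\begin{equation}\label{estX}
\int_I\chi^2X\,r\,dr\lesssim\mathcal E .
\end{equation}

\emph{Angular velocity.} Take $\varphi=\chi^2(Jw)e_\theta$ in \eqref{mom} and $f=\chi^2VJw$ in \eqref{mass}. Both gradients are admissible, because $|V|+\av{|w|}\lesssim\omega$ and $|V'|\leq g$. The two identities read
\[
a\int\chi^2\rho u_\theta w\,dx=\int\Sigma:\nabla\varphi\,dx,\qquad
a\int\chi^2\rho Vw\,dx=\int\rho u\cdot\nabla f\,dx .
\]
Subtracting them gives
\begin{equation}\label{estZ}
\int_I\chi^2Z\,r\,dr\lesssim\mathcal E .
\end{equation}

\emph{Density.} In polar coordinates the renormalized equation for $\beta$ is
\[
\partial_r(\beta u_r)+\frac{\beta u_r}r+\frac{\partial_\theta(\beta u_\theta)}r-a\,\partial_\theta\beta=\beta^2\dv u .
\]
Applying $J$, we find that $\xi=J(\beta u_r)$ satisfies
\[
\partial_r\xi-a\beta^\sharp=-\frac{\xi+(\beta u_\theta)^\sharp}r+J(\beta^2\dv u)=O(G).
\]
Since also $\partial_\theta\xi=(\beta u_r)^\sharp$, the field $\varphi=\chi^2\xi e_r$ belongs to $H^1_0$. Moreover, $\nabla\varphi-a\chi^2\beta^\sharp e_r\otimes e_r$ is admissible. Thus \eqref{mom} gives
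\[
a\int\chi^2\rho\beta u_r^2\,dx=a\int\chi^2(p+\rho u_r^2-S_{rr})\beta^\sharp\,dx+O(\mathcal E).
\]
The term containing $S_{rr}$ is $O(\mathcal E)$ by the definition of $H$. It follows that
\begin{equation}\label{estY}
\int_I\chi^2Y\,r\,dr\leq\int_I\chi^2\av\beta X\,r\,dr+C\mathcal E .
\end{equation}

Adding \eqref{estX}--\eqref{estY} and using \eqref{H}, we arrive at
\[
\int_I\chi^2F\,r\,dr\lesssim\Lambda\omega^3\int_I\chi G(F^{1/2}+g)\,r\,dr .
\]
The left side is finite and $g\leq G$, so Young's inequality yields \eqref{osc}.
\end{proof}

\section{Proof of Theorem \ref{decay}}\label{proof1}

In this section the constants may depend on the solution. By \eqref{infty}, \eqref{g-int} and \eqref{radial}, the average of $P$ over $[R,2R]$ tends to $1$, and $\int_R^{2R}|P'|\,dr\to0$. Hence $P(r)\to1$. From now on we consider only large radii, where $\frac12\leq P\leq2$.

We apply Proposition \ref{key} twice, with $I=[R/2,4R]$, with $\chi=1$ on $[R,2R]$, and with $\Lambda=2$. By \eqref{trace} we may first take $\omega=C\sqrt{\log R}$. Since $\int_IG^2r\,dr\lesssim\log R$, we obtain
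\[
\int_R^{2R}F\,r\,dr\lesssim(\log R)^4 .
\]
So there is a radius in $[R,2R]$ at which $F+g^2\lesssim R^{-3/2}$ and \eqref{m} holds. Together with \eqref{g-int}, this gives
\[
\sup_I|m|^2\lesssim R^{-3/2}+d(R/2)+d(R)+d(2R).
\]
In particular $m$ is bounded. Summing over dyadic $R$, we also find $\int^\infty G^2r\,dr<\infty$. We now apply the proposition with $\omega$ independent of $R$ and sum again. The result is
\begin{equation}\label{Ffinite}
\int^\infty(F+G^2)\,r\,dr<\infty .
\end{equation}

Next we integrate \eqref{swirl} from $r$ to $\infty$. Since $V/r\to0$ and $|\av{\rho u_rw}|\leq F$, we get
\[
\Big|V(r)-\frac M{4\pi\mu r}\Big|\leq\frac{k(r)}\mu,\qquad k(r)=r\int_r^\infty F\,\frac{ds}s .
\]
By \eqref{Ffinite} and Fubini's theorem, $rk(r)\to0$ and $\int^\infty k\,dr<\infty$. Hence $\int^\infty k^2r\,dr<\infty$ and $V=O(1/r)$.

It follows from \eqref{crude} that $\av{\rho u_\theta^2}\lesssim F+(1+g)r^{-2}$. Integrating the last equation in \eqref{radial}, we find
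\[
|P(r)-1|\lesssim r^{-2}+\int_1^\infty g(rt)\,\frac{dt}t .
\]
By Minkowski's inequality the right side is square integrable at infinity with respect to $r\,dr$. Assertion 1 now follows from \eqref{E} and \eqref{Ffinite}.

For assertion 2, observe that
\[
\av{\rho|u-U|^2}\lesssim F+(1+g)k^2\lesssim F+k^2+g^2 .
\]
So $\sqrt\rho\,(u-U)$ is square integrable at infinity. By assertion 1 the set $\{\rho<\frac12\}$ has finite measure. It therefore fills at most half of any sufficiently distant unit square $Q$. On such a square Poincar\'e's inequality gives
\[
\int_Q|u-U|^2dx\lesssim\int_Q\big(\rho|u-U|^2+|\nabla(u-U)|^2\big)\,dx .
\]
Summing over the squares proves \eqref{profile}.

Finally, take $\chi$ in \eqref{energy} equal to $1$ for $r\leq R$, equal to $0$ for $r\geq2R$, and linear in between. We have $|p-\rho|\lesssim E^{1/2}+E$. By \eqref{crude}, $X+\av E\lesssim1+g$. Using also \eqref{trace} and $\av{\rho u_r}=0$, we obtain
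\begin{gather*}
\av{\rho|u|^2|u_r|}\lesssim rG(X^{1/2}+g),\qquad \av{|S||u|}\lesssim rGg,\\
|\av{pu_r}|=|\av{(p-\rho)u_r}|\lesssim rG(\av E^{1/2}+g).
\end{gather*}
The last integral in \eqref{energy} is therefore at most $C\int_R^{2R}(F+G^2+\av E)\,r\,dr$, which tends to zero. Thus $aM=\int_\Omega S:\nabla u\,dx\geq\mu D>0$. \hfill$\Box$

\section{Proof of Theorem \ref{existence}}\label{proof2}

We solve the problem in $\Omega_L$ and let $L\to\infty$. Instead of the total mass, we prescribe a weighted mean of the momentum flux. Let $\varphi_0=(r-1)_+e_r$. For $r>1$ its gradient is the positive definite tensor $e_r\otimes e_r+(1-1/r)e_\theta\otimes e_\theta$. We require that
\begin{equation}\label{norm}
\int_{\Omega_L}T:\nabla\varphi_0\,dx=2\pi L(L-1).
\end{equation}

The following lemma is a version of Lions' compactness argument \cite{Li}. It will be used for both limit passages. A bar denotes a weak limit.

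\begin{lemma}\label{compact}
Fix $4\leq\ell<\infty$ and $2<q<2\gamma$, and let $0\leq\varepsilon_n\to0$. Let $\rho_n\geq0$ and $p_n=\rho_n^\gamma+\sqrt{\varepsilon_n}\rho_n^2\in L^2(\Omega_\ell)$. Suppose that, in $\Omega_\ell$,
\[
\dv j_n=0,\qquad \dv(u_n\otimes j_n)+a\rho_nu_n^\perp+\nabla p_n=\dv S(u_n),
\]
and that, with $v_n=u_n-ax^\perp$ and $C$ independent of $n$,
\[
\|u_n\|_{H^1}\leq C,\qquad\int_{2<|x|<3}p_n\,dx\leq C,\qquad\|j_n\|_{L^q}\leq C\|\rho_nv_n\|_{L^q}.
\]
Then $p_n$ is bounded in $L^2(\Omega_\ell)$. Along a subsequence, $\rho_n\rightharpoonup\rho$ in $L^{2\gamma}$, $u_n\rightharpoonup u$ in $H^1$, and
\[
\mathcal Q:=\overline{\rho\dv u}-\rho\dv u\geq0 .
\]
If $\mathcal Q=0$, then $\rho_n\to\rho$ in $L^{\gamma+1}(\Omega_\ell)$.
\end{lemma}

\begin{proof}
We use the Ne\v cas inequality $\inf_c\|f-c\|_{L^2}\leq C\|\nabla f\|_{H^{-1}}$ (see \cite[Chapter III]{Ga}) and the bound on the annulus. They give
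\[
\|p_n\|_{L^2}\leq C\big(1+\|u_n\otimes j_n\|_{L^2}+\|\rho_nu_n\|_{L^2}\big)
\leq C\big(1+\|\rho_n\|_{L^{2\gamma}}\big)\leq C\big(1+\|p_n\|_{L^2}^{1/\gamma}\big).
\]
So $p_n$ is bounded in $L^2$, $\rho_n$ in $L^{2\gamma}$, and $j_n$ in $L^q$.

The effective viscous flux $\Pi_n=p_n-(2\mu+\lambda)\dv u_n$ is bounded in $L^2$ and satisfies
\[
\Delta\Pi_n=-\dv(j_n\cdot\nabla u_n+a\rho_nu_n^\perp).
\]
The field in parentheses is bounded in $L^s$, where $s=2q/(q+2)>1$. Hence $\Pi_n$ is bounded in $W^{1,s}_{loc}(\Omega_\ell)$ and precompact in $L^2_{loc}(\Omega_\ell)$. Therefore $\overline{\rho\Pi}=\rho\overline\Pi$. The terms $\sqrt{\varepsilon_n}\rho_n^2$ and $\sqrt{\varepsilon_n}\rho_n^3$ tend to zero in measure and are bounded in $L^{2\gamma/(\gamma+1)}$, so they tend to zero in $L^1$. Consequently
\[
(2\mu+\lambda)\mathcal Q=\overline{\rho^{\gamma+1}}-\rho\,\overline{\rho^\gamma}.
\]
The right side is the weak limit of $(\rho_n^\gamma-\rho^\gamma)(\rho_n-\rho)\geq|\rho_n-\rho|^{\gamma+1}$. This proves the remaining assertions.
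\end{proof}

\begin{proposition}\label{bounded}
For every $4\leq L<\infty$ there is a weak solution in $\Omega_L$ that satisfies \eqref{norm}.
\end{proposition}

\begin{proof}
The constants in this proof may depend on $L$. For small $\varepsilon>0$ put $p_\varepsilon=\rho^\gamma+\sqrt\varepsilon\rho^2$ and $j=\rho v-\varepsilon\nabla\rho$. We first solve
\begin{equation}\label{approx}
\dv j=0,\qquad j\cdot\nabla u+a\rho u^\perp+\nabla p_\varepsilon=\dv S(u)\qquad\text{in }\Omega_L,
\end{equation}
with $\partial_n\rho=0$ and $u=W$ on $\partial\Omega_L$, and with $p_\varepsilon$ in place of $p$ in \eqref{norm}.

Let $z\in C^1(\overline{\Omega_L})$ vanish on the boundary, and put $u=W+z$. Then $v\cdot n=0$ on $\partial\Omega_L$. The solutions of the Neumann problem $\dv j=0$ form a one-dimensional space spanned by a positive function \cite{DV}. By elliptic regularity and Hopf's lemma, this function belongs to $W^{2,4}$ and is positive on $\overline{\Omega_L}$. Exactly one positive multiple $\rho$ of it satisfies the normalization, because the left side of \eqref{norm} increases strictly from $0$ to $\infty$ with the multiple. The normalization implies
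\begin{equation}\label{annulus}
\int_{2<|x|<3}(p_\varepsilon+\rho|u|^2)\,dx\leq4\pi L^2 .
\end{equation}

Testing $\dv j=0$ with $1/\rho$ gives $\varepsilon\|\nabla\log\rho\|_{L^2}\leq\|v\|_{L^2}$. By Jensen's inequality and \eqref{annulus}, the mean of $\log\rho$ over the annulus is bounded above. Trudinger's inequality then bounds $\rho$ in every $L^q$, $q<\infty$, in terms of $\varepsilon$ and $\|v\|_{L^2}$. The $L^q$ theory of the Neumann problem (see \cite[Chapter III]{Ga}) gives
\begin{equation}\label{neumann}
\varepsilon\|\nabla\rho\|_{L^q}\leq C_q\|\rho v\|_{L^q},\qquad1<q<\infty,
\end{equation}
with $C_q$ independent of $\varepsilon$. Thus, for fixed $\varepsilon$, a bound on $z$ in $H^1$ bounds $\rho$ in every $W^{1,q}$. A bound on $z$ in $C^1$ bounds $\rho$ in $W^{2,4}$. By uniqueness, $\rho\in C^1(\overline{\Omega_L})$ depends continuously on $z$.

Let $\mathcal Tz\in W^{2,4}\cap H^1_0$ be the solution of the Lam\'e system
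\[
-\dv S(\mathcal Tz)=\dv S(W)-j\cdot\nabla u-a\rho u^\perp-\nabla p_\varepsilon .
\]
The map $\mathcal T$ is continuous and compact in $C^1$. Suppose that $z=t\mathcal Tz$ with $0<t\leq1$, and test this equation with $z=u-W$. We have $\dv j=0$, $j\cdot n=0$ and $x^\perp\cdot\nabla W=W^\perp$. Hence
\[
\int(j\cdot\nabla u+a\rho u^\perp)\cdot z\,dx
=\int\rho u\otimes u:\nabla W\,dx-\varepsilon\int(\nabla\rho\cdot\nabla W)\cdot u\,dx .
\]
The field $z-v=a(1-\zeta)x^\perp$ is solenoidal and tangent to the boundary. So if $h'(\rho)=p_\varepsilon'(\rho)/\rho$, then
\[
\int\nabla p_\varepsilon\cdot z\,dx=\int\rho v\cdot\nabla h(\rho)\,dx
=\varepsilon\int h'(\rho)|\nabla\rho|^2dx\geq2\varepsilon^{3/2}\|\nabla\rho\|_{L^2}^2 .
\]
The symmetric part of $\nabla W$ is supported in $\{2\leq|x|\leq3\}$, where \eqref{annulus} applies. Therefore
\[
\mu\|\nabla z\|_{L^2}^2+2t\varepsilon^{3/2}\|\nabla\rho\|_{L^2}^2
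\leq Ct\big(1+\varepsilon\|\nabla\rho\|_{L^2}\big)\big(1+\|\nabla z\|_{L^2}\big).
\]
For small $\varepsilon$, Young's inequality yields
\begin{equation}\label{apriori}
\|\nabla z\|_{L^2}^2+t\varepsilon^{3/2}\|\nabla\rho\|_{L^2}^2\leq C,
\end{equation}
with $C$ independent of $t$ and $\varepsilon$. For fixed $\varepsilon$ the right side of the Lam\'e system is now bounded in $L^{3/2}$. So $z$ is bounded in $W^{2,3/2}\subset W^{1,6}$ and, by one more step, in $W^{2,4}$. The Leray--Schauder theorem \cite[Theorem 11.3]{GT} gives a fixed point of $\mathcal T$, which solves \eqref{approx}.

Now let $\varepsilon=\varepsilon_n\to0$. Lemma \ref{compact} applies with $\ell=L$, by \eqref{annulus}, \eqref{neumann} and \eqref{apriori}. Moreover $\varepsilon_n\nabla\rho_n\to0$ in $L^2$. Hence the limit satisfies \eqref{mass}, and therefore \eqref{renorm}. With $b=\rho\log\rho$ this gives $\int\rho\dv u\,dx=0$. On the other hand,
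\[
\int\rho_n\dv u_n\,dx=-\int\rho_nv_n\cdot\nabla\log\rho_n\,dx=-\varepsilon_n\int\frac{|\nabla\rho_n|^2}{\rho_n}\,dx\leq0 .
\]
Thus $\int\mathcal Q\,dx\leq0$, so $\mathcal Q=0$ and $\rho_n$ converges strongly. We can therefore pass to the limit in the momentum equation and in \eqref{norm}.
\end{proof}

The next proposition is the main step.

\begin{proposition}\label{uniform}
There are constants $L_0,R_1,C$, depending only on the data, with the following property. If $L_0\leq L<\infty$, then every weak solution in $\Omega_L$ that satisfies \eqref{norm} obeys
\begin{gather}
D+\int_{2<|x|<3}p\,dx\leq C,\label{unif1}\\
\int_{A_R}E(\rho)\,dx\leq CR^{1/2},\qquad\int_{A_R}\rho|u|^2dx\leq CR\qquad(R_1\leq R\leq L/2).\label{unif2}
\end{gather}
\end{proposition}

\begin{proof}
\emph{Step 1. The torque is bounded by the radial flux.} By \eqref{radial},
\[
\int_{\Omega_L}\Sigma:\nabla\varphi_0\,dx=2\pi\int_1^L\big((r-1)rP\big)'dr=2\pi L(L-1)P(L).
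\]
Comparing this with \eqref{norm}, we find
\begin{equation}\label{wall}
|P(L)-1|\lesssim\sqrt D/L .
\end{equation}
Let $3\leq R\leq L$ and $1<s<3$. Integrating $(rP)'=\av{\Sigma_{\theta\theta}}$ from $s$ to $R$ and using \eqref{g-int}, we get
\[
s\av{T_{rr}}(s)+\int_s^R\av{T_{\theta\theta}}\,dr\leq RP(R)+C\sqrt{D\log R}+Cg(s).
\]
Both terms on the left are nonnegative, and $|T|\leq T_{rr}+T_{\theta\theta}$. Integration over $s\in(1,3)$ therefore gives
\[
\int_2^3\av{|T|}\,dr\lesssim RP(R)_++\sqrt{D\log R}.
\]
By \eqref{energy} with $\chi=1$ on $B_L$, and by \eqref{torque},
\[
\mu D\leq aM\lesssim\int_2^3\av{|T|}\,dr+\sqrt D .
\]
Combining the last two estimates, we obtain
\begin{equation}\label{virial}
D+\int_{2<|x|<3}p\,dx\lesssim RP(R)_++\log R\qquad(3\leq R\leq L).
\end{equation}
The choice $R=L$ and \eqref{wall} give $D\lesssim L$. In particular $P(L)\lesssim1$.

\emph{Step 2. The radial flux is bounded by means of the rotation.} Set
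\[
N(r)=\int_r^LX\,\frac{ds}s,\qquad\Theta(r)=\int_r^L\av{\rho u_\theta^2}\,\frac{ds}s .
\]
Let $4\leq R\leq L/2$ be such that $\eta:=\sqrt{D\log R}/R\leq1$. For $R/2\leq r\leq L$, \eqref{radial} and \eqref{g-int} give
\begin{equation}\label{PN}
P(r)+\Theta(r)\leq C+N(r),\qquad\text{and hence}\quad\av{T_{rr}}+\Theta\leq C+N+Cg .
\end{equation}
Since $-rN'=X\leq\av{T_{rr}}$, it follows that $(rN)'\geq-C(1+g)$. Integration over $[R/2,2R]$ yields
\[
N(R/2)\lesssim\mathcal N:=1+N(2R).
\]
We insert this in \eqref{PN} and, to estimate $\Theta$, average over $[R/2,R]$. This gives
\begin{equation}\label{NN}
\av p+X\lesssim\mathcal N+g\quad\text{on }[R,L],\qquad\Theta(R)\lesssim\mathcal N .
\end{equation}

Now take
\[
\varphi=\chi(r)\,r^{-2}(Ju_r)\,e_r,\qquad\chi(r)=\min\{1,(r/R-1)_+\},
\]
in \eqref{mom}. Since $\av{\rho u_r}=0$, the left side of \eqref{mom} equals $2\pi a\int_R^L\chi X\,dr/r$. By \eqref{polar} and \eqref{trace}, the right side is bounded by a constant times
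\[
\int_R^L\Big(\av{|\Sigma_{rr}|}\,G+\frac{\av{|\Sigma_{r\theta}||u_r^\sharp|}}r
+\frac{\av{|\Sigma_{\theta\theta}|}\av{|u|}}r\Big)\frac{dr}r .
\]
In the middle term we use $|u_r^\sharp|\leq|u_r|+\av{|u|}$ and $\sup_\theta|u|\lesssim rG$. This gives
\[
\av{|\Sigma_{r\theta}||u_r^\sharp|}\lesssim(X+g)\,rG+\av{\rho u_\theta^2}\av{|u|}.
\]
By \eqref{NN} we conclude that
\[
N(2R)\lesssim\int_R^L\Big((\mathcal N+g)G+\av{\rho u_\theta^2}\frac{\av{|u|}}r\Big)\frac{dr}r .
\]
Lemma \ref{circle} shows that $\av{|u|}/r\lesssim\eta$ for $r\geq R$, and that
\[
\int_R^LG\,\frac{dr}r\lesssim\eta,\qquad\int_R^LG^2\,\frac{dr}r\lesssim\eta^2 .
\]
Hence $N(2R)\lesssim\eta\mathcal N$. So there is $\eta_0\in(0,1]$, depending only on the data, such that $\eta\leq\eta_0$ implies $\mathcal N\leq2$. By \eqref{PN} we then have $P\lesssim1$ on $[R,L]$.

Choose $R=C_1\sqrt{D\log(e+D)}$, with $C_1$ so large that $R\geq4$ and $\eta\leq\eta_0$. Since $D\lesssim L$, we have $R\leq L/2$ once $L_0$ is large. Then \eqref{virial} becomes
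\[
D+\int_{2<|x|<3}p\,dx\lesssim\sqrt{D\log(e+D)},
\]
and \eqref{unif1} follows. We have also found $R_0$ and $P_0$, depending only on the data, such that $P\leq P_0$ on $[R_0,L]$. In addition, $|M|\lesssim1$ and $|P(L)-1|\lesssim1/L$.

\emph{Step 3. The pressure at infinity is retained.} Let $R_1\geq2R_0+4$ be a large number, to be fixed below, and let $L_0\geq2R_1$. Then $P(L)>\frac12$. Let $r_*$ be the smallest number in $[R_1,L]$ such that $P\geq\frac12$ on $[r_*,L]$.

By \eqref{radial}, \eqref{trace} and \eqref{crude}, we have $|P'|\lesssim(1+g)\,r^{-1}\log r$ on $[R_0,L]$. So if $c_0>0$ is small and $R_1$ is large, then
\[
P\geq\tfrac14\qquad\text{on }\big[(1-c_0/\log r_*)\,r_*,\,L\big].
\]
For $r_*\leq R<L$ we apply Proposition \ref{key} with
\[
I=\big[(1-c_0/\log R)R,\ \min\{3R,L\}\big],\qquad\Lambda=C\log R,\qquad\omega=C\sqrt{\log R},
\]
and with $\chi=1$ on $[R,\min\{2R,L\}]$. This gives
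\begin{equation}\label{Fweak}
\int_R^{\min\{2R,L\}}F\,r\,dr\lesssim(\log R)^6\lesssim R^{1/2}.
\end{equation}
Consequently $\int_r^LF\,ds/s\lesssim r^{-3/2}$ for $r\geq r_*$. Since $V(L)=0$, integration of \eqref{swirl} yields $|V|\lesssim r^{-1/2}$. By \eqref{crude},
\begin{equation}\label{kin}
\av{\rho|u|^2}\lesssim F+\frac{1+g}r\qquad\text{on }[r_*,L].
\end{equation}
We insert this in \eqref{radial} and integrate from $L$ inward. The result is
\begin{equation}\label{Pone}
|P(r)-1|\leq C_2/r\qquad\text{on }[r_*,L],
\end{equation}
where $C_2$ does not depend on $R_1$ or $L$.

Fix $R_1>2C_2$. Then $P(r_*)>\frac12$, and the continuity of $P$ forces $r_*=R_1$. The estimates \eqref{unif2} now follow from \eqref{E} and \eqref{Fweak}--\eqref{Pone}.
\end{proof}

\noindent\emph{Proof of Theorem \ref{existence}.}
Let $(\rho_n,u_n)$ be the solutions of Proposition \ref{bounded} with $L=n\to\infty$, extended as in Section \ref{means}. By \eqref{unif1} and the boundary condition on $\partial\Omega$, Lemma \ref{compact} applies in every $\Omega_\ell$, with $\varepsilon_n=0$ and $j_n=\rho_nv_n$. A diagonal subsequence converges weakly to a pair $(\rho,u)$ with $\rho\in L^{2\gamma}_{loc}(\R^2)$, $\nabla u\in L^2(\R^2)$ and $u=ax^\perp$ on $K$. This pair satisfies \eqref{mass}, and hence \eqref{renorm}.

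It remains to show that $\mathcal Q=0$. Take $b=\rho\log\rho$ in \eqref{renorm} for $(\rho_n,u_n)$, pass to the limit, and subtract the same equation for $(\rho,u)$. We obtain
\begin{equation}\label{defect}
\dv(\Xi v)+\mathcal Q=0\quad\text{in }\mathcal D'(\R^2),\qquad\Xi=\overline{\rho\log\rho}-\rho\log\rho .
\end{equation}
The function $E_1(\rho)=\rho\log\rho-\rho+1$ is convex and nonnegative, so $0\leq\Xi\leq\overline{E_1(\rho)}$. Fix $1<s<\min\{\gamma,\frac32\}$ and let $s'=s/(s-1)$. Since $E_1^s\lesssim E$, estimate \eqref{unif2} gives $\|\Xi\|_{L^s(A_R)}\lesssim R^{1/(2s)}$ for $R\geq R_1$. The proof of \eqref{trace} applies to $u$ and gives $\|u\|_{L^{s'}(A_R)}\lesssim R^{2/s'}\sqrt{\log R}$.

Test \eqref{defect} with a radial cut-off function $\chi_R$ that equals $1$ on $B_R$, vanishes outside $B_{2R}$, and satisfies $|\nabla\chi_R|\lesssim1/R$. Since $x^\perp\cdot\nabla\chi_R=0$,
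\[
\int\mathcal Q\chi_R\,dx=\int\Xi\,u\cdot\nabla\chi_R\,dx\lesssim R^{1-3/(2s)}\sqrt{\log R}\to0
\qquad\text{as }R\to\infty .
\]
As $\mathcal Q\geq0$, it follows that $\mathcal Q=0$. Thus $\rho_n\to\rho$ in $L^{\gamma+1}_{loc}(\overline\Omega)$, and $(\rho,u)$ is a weak solution in $\Omega$.

The bounds \eqref{unif2} pass to the limit. Since $|p-1|\lesssim E^{1/2}+E$, they imply \eqref{infty}. Theorem \ref{decay} now applies and gives the remaining assertions. \hfill$\Box$

\end{document}
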